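# A short proof of uniform exponential mixing for the Burgers equation with space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Prato, Debussche and Tubaro proved that the Burgers equation on an interval, driven by space-time white noise, mixes exponentially fast in total variation. We deduce this from one algebraic identity, one pathwise energy inequality and one application of Girsanov's theorem. The resulting bound is stronger than theirs, since it does not depend on the initial data.

## 1. Introduction

Let $H=L^2(0,1)$, let $W$ be a cylindrical Wiener process on $H$, and write $\partial=\partial/\partial\xi$. Consider

$$
dX=\big(\partial^2X+\partial(X^2)\big)\,dt+dW,\qquad X|_{\xi=0,1}=0,\qquad X(0)=x\in H. \tag{1}
$$

Denote the solution by $X(t,x)$ and its law by $P_t(x,\cdot)$. Put $P_t\varphi(x)=\mathbb E\,\varphi(X(t,x))$ and $\|\varphi\|_0=\sup_H|\varphi|$. The norm of $L^p(0,1)$ is written $\|\cdot\|_p$.

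**Theorem.** *There is $\gamma>0$ such that, for all bounded Borel $\varphi:H\to\mathbb R$, all $x_1,x_2\in H$ and all $t\ge0$,*

$$
|P_t\varphi(x_1)-P_t\varphi(x_2)|\le 3e^{-\gamma t}\|\varphi\|_0 . \tag{2}
$$

### Previous results

Da Prato, Debussche and Tubaro [6, Theorem 4.1] proved (2) for $\varphi\in C_b(H)$ with the right-hand side

$$
Ce^{-\gamma t}\|\varphi\|_0\,\big(1+\|x_1\|_2^4+\|x_2\|_2^4\big).
$$

They construct a reflection coupling for a truncated equation and prove moment bounds using a randomly damped stochastic convolution, as in [4]. They then combine these with a small-noise argument and the iteration of a Kantorovich functional.

The other established route to such results is the Harris–Meyn–Tweedie theory. Goldys and Maslowski [11] used it for the Burgers and Navier–Stokes equations with spatially correlated noise. Its inputs are the strong Feller property, irreducibility and a Lyapunov estimate. For (1), each of these requires its own proof; see [7, Chapter 14], [4], and the recent sharper estimates in [9].

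For spatially smoother noise, some results uniform in the initial data are known. Shirikyan [15] proved uniform mixing without a rate, and Djurdjevac and Rosati [10] proved uniform exponential synchronisation in $L^1$. Both use explicit supersolutions that require a spatially differentiable stochastic convolution, which (1) does not have.

### What is new

The Theorem contains the result of [6]. To my knowledge, the uniformity in $x_1,x_2$ is new for (1). The main contribution is the proof, which has three steps.

1. Interpolate linearly between the solutions started at $x$ and at $0$, driven by the same noise. Since the nonlinearity is quadratic, the interpolant solves (1) with an explicit extra force $h$. This force involves only the difference of the two solutions.
2. One energy inequality bounds $\int_0^1\|h\|_2^2\,dt$ by a finite random variable that does not depend on $x$.
3. By Girsanov's theorem, any two of the laws $P_1(x,\cdot)$ then overlap by a fixed amount.

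No moment of the solution is estimated and no auxiliary equation has to be solved. The proof also needs no recurrence argument, small-ball estimate, irreducibility, strong Feller property or ergodic theorem.

Two ideas are borrowed. Forcing two solutions together and compensating by a Girsanov transform is a standard device [1, 13, 14]. Weighted energy estimates that turn a convective term into damping were used for deterministic equations by Bilgin, Kalantarov and Zelik [2]. The point here is that the dissipation in a weighted $L^4$ estimate is exactly what pays for the linear interpolation.

## 2. Standard facts

Let $S_t$ be the Dirichlet heat semigroup and let $z(t)=\int_0^tS_{t-s}\,dW(s)$. A solution of (1) is an adapted process with continuous paths in $H$ that satisfies

$$
u(t)=S_tx+\int_0^tS_{t-s}\,\partial\big(u(s)^2\big)\,ds+\zeta(t) \tag{3}
$$

with input $\zeta=z$. We use the following known facts.

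**(A) Well-posedness** ([5], [12], [7, Chapter 14]). For each $x\in H$, equation (1) has a unique solution, and $(P_t)$ is a Markov semigroup. Almost surely, $z$ is continuous on $[0,1]^2$ [8, §5.5].

**(B) The linear heat equation.** For $1\le p\le q\le\infty$ and $0<t\le1$, the Gaussian bounds on the heat kernel and its derivative give

$$
\|S_tf\|_q+t^{1/2}\|S_t\partial f\|_q\le C\,t^{-\frac12(\frac1p-\frac1q)}\|f\|_p . \tag{4}
$$

If $x\in H$ and $f\in L^2(0,1;H)$, then $w(t)=S_tx+\int_0^tS_{t-s}\partial f(s)\,ds$ belongs to $L^2(0,1;H^1_0)\cap H^1(0,1;H^{-1})$ and satisfies $w_t=\partial(w_\xi+f)$ [3, Theorem 10.9].

**(C) Girsanov's theorem** [8, Theorem 10.14, with Novikov's criterion]. Let $g$ be an $H$-valued progressively measurable process with $\int_0^1\|g\|_2^2\,dt$ bounded by a constant. Then

$$
D_g=\exp\Big(-\int_0^1\langle g,dW\rangle-\frac12\int_0^1\|g\|_2^2\,dt\Big)
$$

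has mean $1$, and $W+\int_0^\cdot g\,ds$ is a cylindrical Wiener process on $[0,1]$ under $D_g\,\mathbb P$.

We record two routine consequences of (4).

*The solution is a function of the input.* If $u,u'\in C([0,1];H)$ solve (3) with the same $x$ and $\zeta$, then (4) with $(p,q)=(1,2)$ gives

$$
\|u(t)-u'(t)\|_2\le C\int_0^t(t-s)^{-3/4}\|u(s)+u'(s)\|_2\,\|u(s)-u'(s)\|_2\,ds.
$$

Hence $u=u'$ by Gronwall's lemma. Write $\Phi_x(\zeta)$ for the solution, and set $\Phi_x(\zeta)=0$ if there is none. The map $\Phi_x$ is Borel, because it inverts the continuous injection $u\mapsto\zeta$ of the Polish space $C([0,1];H)$. In particular, $X(\cdot,x)=\Phi_x(z)$.

*The solution is bounded at positive times.* Applying (4) to the integral in (3) with $(p,q)=(1,4)$ gives the first bound below. Inserting it and using $(p,q)=(2,\infty)$ gives the second, since $\int_0^t(t-s)^{-3/4}s^{-1/4}ds$ is constant. For $0<t\le1$,

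$$
\|X(t,x)\|_4\le C_x\,t^{-1/8},\qquad \|X(t,x)\|_\infty\le Ct^{-1/4}\|x\|_2+C_x . \tag{5}
$$

Here $C_x$ is an almost surely finite random variable whose size plays no role.

## 3. Proof of the Theorem

Fix $x\in H$. For $0\le t\le1$ put

$$
X=X(\cdot,x),\qquad U=X(\cdot,0),\qquad w=X-U,\qquad M=\sup_{0\le t\le1}\|U(t)\|_\infty .
$$

The random variable $M$ does not depend on $x$, and it is almost surely finite by (5). Also by (5), $X^2-U^2=w^2+2Uw$ belongs to $L^2(0,1;H)$. The noise cancels in the difference $w$, so (B) gives

$$
w\in L^2(0,1;H_0^1)\cap H^1(0,1;H^{-1}),\qquad w_t=\partial\big(w_\xi+w^2+2Uw\big). \tag{6}
$$

Steps 1 and 2 are pathwise.

### Step 1. The interpolation

Let $\theta(t)=t^3$ and define

$$
Z=(1-\theta)X+\theta U,\qquad h=\theta(1-\theta)\,\partial(w^2)-\theta' w .
$$

Then $Z(0)=x$ and $Z(1)=U(1)$.

**Lemma 1.** *$Z$ solves (3) with input $\zeta(t)=z(t)+\int_0^tS_{t-s}h(s)\,ds$.*

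*Proof.* We have $(\partial_t-\partial^2)(X-z)=\partial(X^2)$ and $(\partial_t-\partial^2)(U-z)=\partial(U^2)$. These equations are understood after testing against $\sin n\pi\xi$, $n\ge1$, and in this form they are equivalent to the mild equations. Now

$$
Z-z=(1-\theta)(X-z)+\theta(U-z),\qquad (1-\theta)X^2+\theta U^2=Z^2+\theta(1-\theta)w^2 .
$$

The product rule in $t$ therefore gives

$$
(\partial_t-\partial^2)(Z-z)=\partial\big((1-\theta)X^2+\theta U^2\big)-\theta'w=\partial(Z^2)+h .
$$

Duhamel's formula gives the claim. $\square$

### Step 2. The cost is bounded independently of $x$

**Lemma 2.** *Almost surely,*

$$
\int_0^1\|h\|_2^2\,dt\le K(M):=\max_{r\ge0}\Big(18r^2+(15+8M+108M^2)\,r^4-\tfrac85r^5\Big)<\infty .
$$

*Proof.* Unmarked integrals are over $\xi\in(0,1)$. Introduce the weight $a=2+\xi\operatorname{sgn}w\in[1,3]$ and the energy

$$
V(t)=\int aw^4=\int\big(2w^4+\xi\,w|w|^3\big).
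$$

The integrand is a $C^2$ function of $(\xi,w)$. By (5), $w$ is bounded on $[\varepsilon,1]\times(0,1)$ for each $\varepsilon>0$. Together with (6), this justifies the usual chain rule (mollify in time): $V$ is absolutely continuous on $[\varepsilon,1]$, and $V'=4\langle w_t,aw^3\rangle$.

The function $aw^3=2w^3+\xi|w|^3$ lies in $H_0^1$ for almost every $t$, and its derivative is $3aw^2w_\xi+|w|^3$. Hence

$$
\tfrac14V'=-\int\big(w_\xi+w^2+2Uw\big)\big(3aw^2w_\xi+|w|^3\big).
$$

Since $w$ vanishes at both endpoints,

$$
\int|w|^3w_\xi=0,\qquad \int3aw^4w_\xi=\frac35\int\xi\,\partial\big(|w|^5\big)=-\frac35\int|w|^5 .
$$

Expanding the product, we obtain

$$
\tfrac14V'+3\int aw^2w_\xi^2+\frac25\int|w|^5=-\int\big(6aUw^3w_\xi+2Uw|w|^3\big).
$$

On the right, use $6|Uw^3w_\xi|\le w^2w_\xi^2+9M^2w^4$. Since $1\le a\le3$, multiplying by $4$ gives

$$
V'+2\|\partial(w^2)\|_2^2+\frac85\int|w|^5\le(8M+108M^2)\int w^4 . \tag{7}
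$$

Put $r=t|w|$. For $0<t\le1$ we have

$$
5t^4V\le15\int r^4,\qquad
\|h\|_2^2\le2t^6\|\partial(w^2)\|_2^2+18t^4\|w\|_2^2\le2t^5\|\partial(w^2)\|_2^2+18\int r^2 .
$$

Multiplying (7) by $t^5$ and using these two bounds yields

$$
(t^5V)'+\|h\|_2^2\le\int\Big(18r^2+(15+8M+108M^2)\,r^4-\tfrac85r^5\Big)\le K(M).
$$

Integrate over $[\varepsilon,1]$ and let $\varepsilon\to0$. We have $V(1)\ge0$, and $\varepsilon^5V(\varepsilon)\to0$ by (5). The lemma follows. $\square$

### Step 3. Change of measure

Choose a number $k>0$ such that the event $G=\{K(M)<k\}$ has probability at least $1/2$. For Borel sets $B\subset H$ put

$$
\nu(B)=\mathbb P\big(G\cap\{U(1)\in B\}\big).
$$

Neither $k$ nor $\nu$ depends on $x$. We claim that

$$
P_1(x,B)\ge e^{-k}\,\nu(B)^2\qquad\text{for all }x\in H\text{ and all Borel }B\subset H. \tag{8}
$$

Set $h(t)=0$ at the null set of times where $w(t)\notin H_0^1$. Then $h(t)$ is a Borel function of $(t,w(t))$, so $h$ is progressively measurable. Let

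$$
g(t)=h(t)\,\mathbf 1\Big\{\int_0^t\|h\|_2^2\,ds<k\Big\}.
$$

Then $\int_0^1\|g\|_2^2\,dt\le k$, and $g=h$ almost surely on $G$ by Lemma 2. Define

$$
\tilde z(t)=z(t)+\int_0^tS_{t-s}g(s)\,ds,\qquad Y=\Phi_x(\tilde z).
$$

By (C), the law of $\tilde z$ under $D_g\mathbb P$ equals the law of $z$ under $\mathbb P$. So $Y(1)$ has law $P_1(x,\cdot)$ under $D_g\mathbb P$. On $G$, Lemma 1 gives $Y=Z$, and hence $Y(1)=U(1)$. By the Cauchy–Schwarz inequality,

$$
\nu(B)^2\le\mathbb P\big(Y(1)\in B\big)^2\le\mathbb E\big[D_g\mathbf 1_{\{Y(1)\in B\}}\big]\;\mathbb E\big[D_g^{-1}\big]\le P_1(x,B)\,e^k .
$$

The last inequality uses $D_g^{-1}=D_{-g}\exp\big(\int_0^1\|g\|_2^2\,dt\big)\le e^kD_{-g}$ and $\mathbb E D_{-g}=1$. This proves (8).

Put $\delta=e^{-k}/8$. Since $\nu(B)+\nu(B^c)\ge1/2$, we have $\nu(B)^2+\nu(B^c)^2\ge1/8$. So (8) gives, for all $x_1,x_2\in H$,

$$
P_1(x_1,B)-P_1(x_2,B)=1-P_1(x_1,B^c)-P_1(x_2,B)\le1-\delta .
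$$

Take $B=\{\varphi>s\}$ and integrate over $s\in[\inf\varphi,\sup\varphi]$. With $\operatorname{osc}\varphi=\sup\varphi-\inf\varphi$, this gives

$$
\operatorname{osc}P_1\varphi\le(1-\delta)\operatorname{osc}\varphi .
$$

No $P_s$ increases the oscillation. With $\gamma=-\log(1-\delta)$, the semigroup property therefore gives

$$
\operatorname{osc}P_t\varphi\le2(1-\delta)^{\lfloor t\rfloor}\|\varphi\|_0\le\frac{2}{1-\delta}\,e^{-\gamma t}\|\varphi\|_0\le3e^{-\gamma t}\|\varphi\|_0 .
$$

This is (2). $\blacksquare$

## 4. Convergence to equilibrium

The proof did not use the existence of an invariant measure. That follows from the Theorem.

**Corollary.** *Equation (1) has a unique invariant probability measure $\mu$. For every bounded Borel $\varphi$ and every $t\ge0$,*

$$
\sup_{x\in H}\Big|P_t\varphi(x)-\int_H\varphi\,d\mu\Big|\le3e^{-\gamma t}\|\varphi\|_0 .
$$

*Proof.* Take $x_1=0$ in (2) and integrate in $x_2$ against $P_s(0,\cdot)$. This gives $|P_t\varphi(0)-P_{t+s}\varphi(0)|\le3e^{-\gamma t}\|\varphi\|_0$. So $P_t(0,\cdot)$ is Cauchy in total variation as $t\to\infty$, and its limit $\mu$ is invariant. Integrating (2) in $x_2$ against any invariant probability measure gives the stated bound for that measure, and hence also uniqueness. $\square$
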